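# A direct proof that plabic quivers have green-to-red sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford and Serhiyenko proved that the quiver of a reduced plabic graph has a green-to-red sequence. We give a short elementary proof that works on the given graph and writes the sequence down. The sequence is in fact maximal green.

## 1. Introduction

A plabic graph $G$ is drawn in a disk, with black and white internal vertices and with boundary vertices of degree one. Its quiver $Q(G)$ has a vertex for each interior face. An arrow crosses each black–white edge between interior faces, with the black end on its left, and 2-cycles are cancelled. We omit the boundary faces, since frozen vertices do not affect green-to-red sequences.

**Theorem.** *If $G$ is reduced, then every full subquiver of $Q(G)$ has a maximal green sequence. In particular, $Q(G)$ has a green-to-red sequence.*

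### Previous proofs

The second sentence is the main theorem of Ford and Serhiyenko [FS]. I know of three proofs.

1. The original proof passes to a Le-diagram, using Postnikov's classification of reduced graphs up to moves [P]. A case analysis obtains the Le-diagram quiver from a grid by mutations and deletions. The proof then quotes the Marsh–Scott sequence for the grid [MaS]. It also quotes Muller's theorems, proved with scattering diagrams, that mutation and deletion preserve the existence of green-to-red sequences [M].
2. Bucher and Machacek [BM] prove the result for Banff quivers, using Muller's theorems and the triangular extension theorem of Cao and Li [CL]. They then quote the theorem of Muller and Speyer that plabic quivers are Banff [MS1]. That theorem rests on Postnikov's classification and an induction on bounded affine permutations.
3. The result also follows from the theory of weaves and braid varieties [CGGLSS, CLSW].

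All three work up to mutation. Mutation does not preserve the existence of maximal green sequences [M], so they do not give the first sentence of the Theorem. Maximal green sequences were known for special families of seeds, for example those of [MaS, SW, Y]. Ervin and Neville [EN] note the lack of a systematic description of green-to-red sequences for all reduced plabic graphs.

### What is new

The proof below consists of three elementary lemmas and uses none of the theorems just listed. It needs no normal form for $G$, no Grassmannian base case, and no invariance under mutation, deletion or extension. To my knowledge, the maximal green statement is also new.

We quote only two foundational facts, which also underlie the earlier proofs.

* **Sign coherence** [DWZ]: after any sequence of mutations, each vertex is green or red. The definition in [FS] already relies on this.
* **The trip conditions** for reduced graphs [P, Theorem 13.2], stated in §3. They are often taken as the definition.

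The idea is to choose an outermost face $v$ and orient $G$ so that it circulates around $v$. This orders some of the faces into a poset. We mutate once for each nonempty order ideal of that poset. Afterwards one vertex is red, and the others form the quiver with $v$ deleted, in its initial state.

**Credits.** The orientation in §3 is a version of the wedge matchings of Muller and Speyer [MS2, §5]. Adding faces to an ideal is the flip operation of Propp [Pr], and the local formula in §4 is the intersection form of Goncharov and Kenyon [GK]. The poset was suggested by the projective modules over dimer algebras [CKP]. Everything needed from these ideas is proved here.

## 2. Mutating along the ideals of a poset

Let $Q$ be a quiver with vertex set $S$. We identify elements and subsets of $S$ with their indicator vectors in $\mathbb Z^S$.

Each vertex $j$ carries a *c-vector* $c_j\in\mathbb Z^S$, initially $c_j=j$. (The c-vectors form the basis dual to the g-vectors of [FS].) The vertex is *green* if $c_j\ge0$ and *red* if $c_j\le0$. Mutation at a green vertex $k$ adds $c_k$ to $c_j$ once for each arrow $j\to k$, and negates $c_k$. A *green-to-red sequence* ends with all vertices red. It is *maximal green* if it mutates only at green vertices.

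Put $b_{ij}=\#(j\to i)-\#(i\to j)$, and let $\langle\, ,\rangle$ be the skew form on $\mathbb Z^S$ whose matrix is the initial $(b_{ij})$. The equality $b_{ij}=\langle c_i,c_j\rangle$ persists under mutation at a green vertex $k$. Indeed, both sides change sign if $i$ or $j$ is $k$. Otherwise, writing $[t]_+=\max(t,0)$,
$$\big\langle c_i+[b_{ki}]_+c_k,\ c_j+[b_{kj}]_+c_k\big\rangle=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj},$$
which is the rule for quiver mutation.

We may therefore forget the quiver and follow only the c-vectors. To *pivot* at a c-vector $c\ge0$ is to mutate at its vertex. The effect is
$$c\mapsto -c,\qquad d\mapsto d+[\langle c,d\rangle]_+\,c\quad\text{for every other c-vector }d. \tag{1}$$

An *ideal* of a poset will always mean a **nonempty** down-closed subset.

**Lemma 1.** *Let $P\subseteq S$ be partially ordered, with least element $v$. Suppose that:*

* **(A)** *For each ideal $I$ and each $w\in S\setminus\{v\}$, we have $\langle I,w\rangle=1$ if the symmetric difference $I\triangle\{w\}$ is an ideal, and $\langle I,w\rangle\le0$ otherwise.*
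* **(B)** *For ideals $K\subsetneq I$, we have $\langle K,I\rangle\ge1$.*

*If $Q\setminus v$ has a maximal green sequence, then so does $Q$.*

*Proof.* For ideals $K\subseteq L$, let $[K,L]$ be the set of ideals between them.

**Claim.** *The set $[K,L]$ can be listed, in an order extending inclusion, so that the following holds. If the current c-vectors include $K$ and every $w\in L\setminus K$, then we can pivot at the listed ideals in turn. Doing so transforms this collection of c-vectors into $-L$ and the elements $w\in L\setminus K$.*

We induct on $|L\setminus K|$. If $K=L$, pivot at $K$. Otherwise choose $u$ minimal in $L\setminus K$, and form the ideals
$$K'=K+u,\qquad L'=\{w\in L: w\not\ge u\}.$$
The members of $[K,L]$ that omit $u$ form $[K,L']$, and those that contain $u$ form $[K',L]$. Take the list for $[K,L']$ followed by the list for $[K',L]$. This order extends inclusion. In each half, we need only follow the vectors not covered by the induction hypothesis.

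*First half.* These vectors are $u$ and the elements $w>u$ of $L$. The latter never change, by (A), because every pivot omits $u$. The first pivot is $K$, and by (A) it turns $u$ into $K'$. Each later pivot $I$ fixes $K'$, because
$$\langle I,K'\rangle=\langle I,u\rangle-\langle K,I\rangle\le1-1=0 .$$
We now have $-L'$, $K'$ and every $w\in L\setminus K'$, so the second half can begin.

*Second half.* We must show that $-L'$ becomes $u$. One of the pivots is $M=L'+u$.

A pivot $I$ before $M$ does not contain $M$, so $I\cap L'\subsetneq L'$. Hence
$$\langle I,-L'\rangle=-\langle I\cap L',L'\rangle+\sum_{w\in I\setminus L'}\langle L',w\rangle\le-1+1=0 .$$
Here (B) bounds the first term, and by (A) only $w=u$ contributes positively to the sum. So $I$ fixes $-L'$.

The pivot $M$ turns $-L'$ into $u$, since $\langle M,-L'\rangle=\langle L',u\rangle=1$.

A pivot $I$ after $M$ is not contained in $M$, so it contains an element greater than $u$. By (A) it fixes $u$. This proves the Claim.

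Apply the Claim to the initial seed, with $K=\{v\}$ and $L=P$. By (A), the vectors $w\in S\setminus P$ never change. The c-vectors are now $-P$ and all $w\in S\setminus\{v\}$.

By (1), we can next perform the pivots of a maximal green sequence of $Q\setminus v$, and these make the latter vectors red. All these pivots have $v$-coordinate $0$. The remaining c-vector therefore keeps $v$-coordinate $-1$, and is red by sign coherence. ∎

**Example.** Take the arrows $a\to v$, $b\to v$, $t\to a$, $t\to b$, $v\to t$, and the poset $v<a,b<t$. Writing sets as words, the Claim runs as follows.

| pivot | c-vectors afterwards |
|---|---|
| (start) | $v,\ a,\ b,\ t$ |
| $v$ | $-v,\ va,\ vb,\ t$ |
| $vb$ | $b,\ va,\ -vb,\ t$ |
| $va$ | $vab,\ -va,\ -vb,\ t$ |
| $vab$ | $-vab,\ b,\ a,\ vabt$ |
| $vabt$ | $t,\ b,\ a,\ -vabt$ |

## 3. Orienting a reduced graph around a face

Contracting or uncontracting unicoloured edges, and inserting or erasing bivalent vertices, change neither reducedness nor $Q(G)$. Leaves attached to the boundary can be discarded. So, as usual, we assume that every internal vertex of $G$ is trivalent.

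A *trip* is a maximal walk that turns left at black vertices and right at white vertices. (These are Postnikov's trips run backwards.) By [P, Theorem 13.2], a reduced graph satisfies:

> **(T)** No trip is closed, no trip uses an edge twice, and no two distinct trips pass through two common edges in the same order.

Postnikov states the last two conditions for black–white edges. They follow for all edges by subdividing each edge with one black and one white vertex. Condition (T) is all we use about reducedness.

**Rays and sectors.** Let $x$ be an internal vertex, with edges $f_1,f_2,f_3$ in clockwise order (indices mod 3). The *ray* $R_i$ is the part of a trip that leaves $x$ along $f_i$ and continues to the boundary.

The three rays are simple paths that meet only at $x$. To see this, note that any two passages through a trivalent vertex share an edge. So no trip visits a vertex twice, and the rays belong to three distinct trips. If two of these trips met at a later vertex $y$, they would share an edge at $x$ and an edge at $y$. These edges would be different, because distinct trips traverse a common edge in opposite directions. This contradicts (T).

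The rays thus cut the disk into three *sectors*. Let $\Sigma_i$ be the sector between $R_i$ and $R_{i+1}$. It lies on the left of the path $\Gamma_i$ that comes in along $R_i$ and goes out along $R_{i+1}$.

In particular, the three faces at $x$ are distinct. Since every component of $G$ reaches the boundary, each interior face $w$ is bounded by a simple cycle $\partial w$.

**Lemma 2.** *For each interior face $v$, the edges of $G$ can be oriented so that:*

1. *the face $v$ lies on the left of each of its edges;*
2. *each black vertex has exactly one incoming edge, and each white vertex has exactly one outgoing edge;*
3. *for each interior face $w\ne v$, the cycle $\partial w$ has exactly one source and one sink.*

*Proof.* Given an edge $f$, follow the trips that traverse $f$ in its two directions onward to the boundary. Together with $f$ they form a path $C_f$. At a black vertex, $C_{f_i}$ is the path underlying $\Gamma_i$. At a white vertex, $C_{f_{i+1}}$ is the path underlying $\Gamma_i$. So $C_f$ is simple and cuts the disk in two.

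**Orient $f$ so that $v$ lies on the left of $C_f$.** Property 1 is immediate. At a black vertex, $f_i$ is incoming exactly when $v\subseteq\Sigma_i$. At a white vertex, $f_{i+1}$ is outgoing exactly when $v\subseteq\Sigma_i$. This gives property 2.

For property 3, let $x_1,\dots,x_p$ be the black vertices of $\partial w$ in clockwise order (indices mod $p$). There is at least one, as otherwise $\partial w$ would be a closed trip. At $x_j$, let $f_1$ be the edge not on $\partial w$, and put $A_j=R_1$ and $W_j=\Sigma_1$. Then $w\not\subseteq W_j$, and $x_j$ is a source of $\partial w$ exactly when $v\subseteq W_j$.

The ray $R_2$ from $x_j$ follows $\partial w$ clockwise to $x_{j+1}$ and then continues as $A_{j+1}$. So $W_j$ is the region on the left of the path that comes in along $A_j$, follows $\partial w$ to $x_{j+1}$, and goes out along $A_{j+1}$. In the sum of these paths the rays cancel. What remains is the clockwise cycle $\partial w$, which has $w$ on its right. Therefore the function on faces
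$$\mathbf 1_w+\mathbf 1_{W_1}+\dots+\mathbf 1_{W_p}$$
does not change across any edge. It equals $1$ on $w$, hence everywhere. So $v$ lies in exactly one $W_j$.

By property 2, no white vertex is a source of $\partial w$. Thus $\partial w$ has exactly one source, and therefore exactly one sink. ∎

For an interior face $w\ne v$, the cycle $\partial w$ now consists of two directed paths from its source to its sink. The *left side* of $w$ is the path with $w$ on its right, and the other path is the *right side*. The faces across the left side are the *left neighbours* of $w$. The face $v$ has no left neighbours.

## 4. Proof of the Theorem

Let $Q$ be the full subquiver of $Q(G)$ on a nonempty set $S$ of interior faces. Choose $v\in S$ sharing an edge $e$ with a face outside $S$, and orient $G$ by Lemma 2.

Start from $\{v\}$, and repeatedly add any face of $S$ whose left neighbours have all been added. Let $P$ be the final set, ordered by the transitive closure of "is a left neighbour of". This is a poset with least element $v$.

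**Lemma 3.** *The poset $P$ satisfies (A) and (B).*

*Proof.* For an ideal $I$, let $\partial I$ be the set of edges separating a face in $I$ from a face not in $I$. Since $I$ is closed under taking left neighbours, it lies on the left of each such edge.

Moreover, $\partial I$ is a single directed cycle. This holds for $I=\{v\}$. Every ideal is reached from $\{v\}$ through ideals by adding one face at a time, and each addition replaces the left side of that face by its right side. The cycle contains $e$, because $v\in I\subseteq S$.

We compute $\langle\, ,\rangle$ as a sum over the internal vertices of $G$. Name the three faces at a vertex $\ell,m,r$ as shown, with all edges pointing upward.

```
     \  m  /                 |
      \   /              ℓ   |   r
   ℓ  black  r             white
        |                  /   \
        |                 /  m  \
```

So $m$ is the only face that has its source or sink at this vertex.

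At every vertex, draw arrows $r\to m\to\ell\to r$ of weight $\frac12$. They run counterclockwise around black vertices and clockwise around white ones. They cancel across unicoloured edges, and across black–white edges they add up to the arrows of $Q(G)$. Hence each vertex contributes
$$\langle\ell,m\rangle=\langle m,r\rangle=\langle r,\ell\rangle=\tfrac12 .$$

An ideal $I$ meets $\{\ell,m,r\}$ in one of four ways. The vertex then contributes as follows.

| $I\cap\{\ell,m,r\}$ | to $\langle I,\ell\rangle$ | to $\langle I,m\rangle$ | to $\langle I,r\rangle$ |
|---|---|---|---|
| $\{\ell\}$ | $0$ | $+\frac12$ | $-\frac12$ |
| $\{\ell,m\}$ | $-\frac12$ | $+\frac12$ | $0$ |
| none or all | $0$ | $0$ | $0$ |

*Proof of (A).* Let $w\in S\setminus\{v\}$. The edges common to $\partial w$ and $\partial I$ all lie on one side of $w$: the left side if $w\notin I$, and the right side if $w\in I$. They fill that side exactly when $I\triangle\{w\}$ is an ideal.

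Suppose these edges form $\alpha$ maximal paths. By the table, only the $2\alpha$ endpoints of these paths contribute to $\langle I,w\rangle$. An endpoint contributes $+\frac12$ if it is the source or sink of $\partial w$, and $-\frac12$ otherwise. If $\tau$ endpoints are of the first kind, then
$$\langle I,w\rangle=\tau-\alpha,\qquad \tau\le\min(2,2\alpha).$$
This is positive only when $\alpha=1$ and $\tau=2$, that is, when the common edges fill the side. In that case it equals $1$.

*Proof of (B).* Let $K\subsetneq I$ be ideals. By the table, a vertex contributes $\frac12$ to $\langle K,I\rangle$ if $K$ meets its faces in $\{\ell\}$ and $I$ meets them in $\{\ell,m\}$. All other vertices contribute $0$.

The cycles $\partial K$ and $\partial I$ are different, and both contain $e$. Follow them from $e$ to the first vertex where they part. That vertex contributes $\frac12$, so the integer $\langle K,I\rangle$ is positive. ∎

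The Theorem now follows by induction on $|S|$. The empty quiver has the empty maximal green sequence. If $S$ is nonempty, then $Q\setminus v$ has a maximal green sequence by induction, so $Q$ has one by Lemmas 1 and 3. ∎

The construction is explicit, and every pivot is a $0/1$ vector. No attempt has been made to minimise the length of the sequence.
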